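\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\renewcommand{\thesection}{\Roman{section}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\bh}{{\bf h}}

\title{A Mean Value Proof of Nuclearity for Dirac Quantum Fields,
with Direct Proofs of Local Quasiequivalence and the Split Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of D'Antoni and Hollands that the free
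Dirac field on a static spacetime of dimension $s+1$ is $p$-nuclear for every
$p>0$, with a free energy of order at most volume${}\times T^{s+1}$ at high
temperature $T$. In place of the pseudodifferential calculus of the original
proof we use the mean value inequality for the Euclidean Dirac equation, which
also gives an explicit constant. Two further short arguments recover the
companion results on globally hyperbolic spacetimes: (a) quasifree Hadamard
states are locally quasiequivalent, and (b) they have the split-property.
\end{abstract}

\section{Introduction}

In the {\it algebraic approach} to quantum field theory \cite{haag}, a model is
given by algebras $\fF(\cO)$ attached to the bounded regions $\cO$ of
spacetime. Locality and covariance leave open how many states such a region can
support at a given energy. Haag and Swieca \cite{hs} proposed to limit this
number by a compactness condition. Buchholz and Wichmann \cite{bw} sharpened it
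to the {\it nuclearity condition}, which concerns the maps
\begin{equation}\label{theta}
\Theta_\beta:\fF(\cO)\to\cF,\qquad \Theta_\beta(A)=e^{-\beta H}A\Omega ,
\end{equation}
where $\Omega\in\cF$ is the ground state and $H$ the Hamiltonian. These maps
should be nuclear, with a nuclearity index that behaves like the partition
function of a box at temperature $\beta^{-1}$.

The condition was verified for the free scalar field in Minkowski space in
\cite{bw}, and on ultrastatic spacetimes by Verch \cite{v}. Related estimates,
which draw on finite propagation speed, are due to Lechner and Sanders
\cite{ls}. The Dirac field on a static spacetime was treated by D'Antoni and
Hollands \cite{dh}. Their theorem says that for a double cone with bounded base
$\cC$, the map $\Theta_\beta$ is $p$-nuclear for all $p,\beta>0$. It comes with
the estimate
\begin{equation}\label{index}
\nu_{\cC,\beta}\le
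\exp\left[\left(\frac{\beta_0}{\beta}\right)^s e^{-\beta m_0/2}\right]
\end{equation}
for the nuclearity index, where $m_0$ is proportional to the mass.

The proof in \cite{dh} has two parts. A commutator argument, found in an
abstract form also by Lechner \cite{lech}, reduces the problem to a Schatten
class estimate for a one-particle operator $S$. The main work lies in that
estimate. Following the flat space method, $S$ is written as a product of
Hilbert--Schmidt operators built from cutoff functions and powers of a
resolvent. These are controlled by pseudodifferential operators with a
parameter, a parametrix, and an iteration in Sobolev spaces for the remainder.

We keep the commutator argument and replace the second part. If $\bh$ is the
one-particle Hamiltonian and $k$ has positive energy, then $e^{-\tau\bh}k$
solves an elliptic equation in the variables $(\tau,x)$. The operator $S$
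merely restricts this solution to $\{\beta\}\times\cC$. We carry out the
restriction in $n$ steps, through shrinking cylinders. By the mean value
inequality and Bessel's inequality, each step is a Hilbert--Schmidt map whose
squared norm is bounded by a multiple of a volume. This gives $p$-nuclearity
for $p=2/n$, and the case $n=2$ gives \eqref{index}. We need no parametrix,
heat kernel or eigenvalue asymptotics, and the mean value inequality is proved
by one use of Green's formula. The device itself is classical: it is how one
shows that harmonic functions form a nuclear space \cite{p} (see also
\cite{bc}), and Li \cite{li} combined the same two inequalities to count
harmonic sections. We have not seen it applied to the nuclearity condition.

We obtain \eqref{index} for all $\beta$ if the mass is positive. At high
temperatures we obtain it for every mass, including zero, with a constant
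$\beta_0$ that depends only on the geometry near $\cC$. In \cite{dh} a purely
geometric $\beta_0$ is asserted at all temperatures. That assertion needs a
correction, as an example in the Appendix shows.

Two other structural results of \cite{dh} also have short proofs. For {\it
local quasiequivalence} we use, as is done there, the criterion of Powers,
St\o rmer and Araki, but we avoid the analysis of the centers of the local
algebras. The {\it split-property} was derived in \cite{dh} from nuclearity,
by a theorem of \cite{bdf} and the deformation argument of \cite{v}. We derive
it directly from the Hadamard condition, by constructing an intermediate
one-particle subspace of type I. For such subspaces and their Hilbert--Schmidt
characterization, see Longo and Xu \cite{lx}. We do not discuss the type of the
local algebras.

The plan is as follows. Section~\ref{review} fixes the setting.
Section~\ref{nuc} contains the main result, the proof of nuclearity
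(Thm.~\ref{main} and Prop.~\ref{prop}). Sections~\ref{lq} and~\ref{sp}, which
are independent of it, treat local quasiequivalence and the split-property.

\medskip

{\it Notations and conventions:} $(M,g)$ is a globally hyperbolic spin
spacetime of dimension $s+1$ and signature $+-\dots-$, and $\Sigma$ is a smooth
spacelike Cauchy surface. For open $\cC\subset\Sigma$, $\cO_\cC$ is the interior
of the domain of dependence of $\cC$. We write $\cC\Subset\cC'$ if
$\overline\cC$ is a compact subset of $\cC'$. For an operator $T$ between
Hilbert spaces, $\|T\|_p=(\tr|T|^p)^{1/p}$. A map $\Theta$ between Banach spaces
is {\it $p$-nuclear} if $\Theta=\sum_i\varphi_i(\cdot)Y_i$, with vectors $Y_i$
and functionals $\varphi_i$ such that $\sum_i\|\varphi_i\|^p\|Y_i\|^p<\infty$.
The infimum of these sums is denoted by $\nu_p(\Theta)^p$, and $\nu_1(\Theta)$
is the {\it nuclearity index}.

\section{Review of Dirac fields in curved spacetimes}\label{review}

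\subsection{Quantum fields}

As in \cite{dh} we consider a Majorana field of mass $m\ge0$, with $N$ spinor
components, in the selfdual formalism \cite{ar,dim}. Let $\cK=L^2(\Sigma)$ be
the space of square integrable spinors, and let $C$ be the charge conjugation,
an antiunitary involution acting pointwise. We call $k$ {\it real} if $Ck=k$.
The $C^*$-algebra $\fF$ is generated by elements $\psi(k)$, linear in
$k\in\cK$, with
\[
\psi(k)^*=\psi(Ck),\qquad \{\psi(k)^*,\psi(k')\}=(k|k').
\]
In particular $\|\psi(k)\|\le\|k\|$. The grading automorphism is given by
$\gamma(\psi(k))=-\psi(k)$. For a closed $C$-invariant subspace $L$, let
$\fF(L)$ be the subalgebra generated by $\psi(L)$. The local algebras are
$\fF(\cO_\cC)=\fF(L^2(\cC))$.

A {\it covariance} is an operator $0\le P\le1$ with $CPC=1-P$. It determines an
even quasifree state with $\omega(\psi(k)^*\psi(k'))=(k|Pk')$. If $P$ is a
projection, the GNS-representation $\pi_\omega$ is irreducible. It acts on the
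antisymmetric Fock space $\cF$ over $\cH=P\cK$ by
$\psi(k)=a(Pk)^*+a(PCk)$, so that
\begin{equation}\label{ann}
\psi(k)^*=a(k)\qquad\text{for }k\in\cH .
\end{equation}

\subsection{Ground states}

A static spacetime has the form $M=\mr\times\Sigma$ with $g=v^2(dt^2-q)$. Here
the function $v$ and the {\it optical metric} $q$ do not depend on $t$. As in
\cite{dh} we assume $v\ge v_0>0$ and put $m_0=v_0m$. Multiplication by
$v^{s/2}$ identifies $\cK$ with the $L^2$-space of the metric $q$. By the
conformal covariance of the massless Dirac operator, it turns the Dirac
equation into
\[
i\partial_tk=\bh k,\qquad \bh=D+mv\gamma^0 .
\]
Here $D$ is the Dirac operator of $(\Sigma,q)$, and $\gamma^0$ is a parallel
Hermitian involution that anticommutes with $D$. The time evolution is unitary
and preserves $C_0^\infty$, so $C^\infty_0$ is a core for its self-adjoint
generator $\bh$ \cite[Thm.~VIII.10]{rs}.

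We need two properties of $\bh$. First,
${\rm Re}(\gamma^0k|\bh k)=m(k|vk)\ge m_0\|k\|^2$ on this core, whence
\begin{equation}\label{gap}
|\bh|\ge m_0 .
\end{equation}
Second, the Lichnerowicz formula $D^2=\nabla^*\nabla+R/4$, with $R$ the scalar
curvature of $q$, gives
\begin{equation}\label{square}
\bh^2=\nabla^*\nabla+W,\qquad
W=\frac R4+m^2v^2+m[D,v]\gamma^0\ \ge\ \frac R4-\frac{|dv|^2}{4v^2}.
\end{equation}
The inequality holds because $[D,v]\gamma^0$ is a Hermitian matrix of norm
$|dv|$. Note that the lower bound does not involve $m$.

The ground state is the quasifree state whose covariance $P$ is the positive
spectral projection of $\bh$. (For $m=0$ this presupposes $\ker\bh=0$.) The
Hamiltonian $H$ is the second quantization of the restriction of $\bh$ to $\cH$.

\subsection{Hadamard states}

For a test spinor $f$ on $M$, let $k_f$ be the restriction to $\Sigma$ of the
causal propagator applied to $f$. If $f$ is supported in $\cO_\cC$, then $k_f$
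is supported in $\cC$. The smeared field is $\Psi(f)=\psi(k_f)$, and the
two-point function is $\Lambda_\omega(f,f')=\omega(\Psi(f)\Psi(f'))$. For a
Hadamard state, the wave front set of $\Lambda_\omega$ lies in the set $\Gamma$
of points $(x,\xi;x',\xi')$ with $\xi$ future-directed and $\xi'$ past-directed
null covectors \cite{sv}. We use only that $\Gamma$ is disjoint from its image
under the exchange of the two arguments.

\section{Nuclearity}\label{nuc}

In this section the spacetime is static, and we work in the
GNS-representation of the ground state. We fix an open set $\cC\Subset\Sigma$,
consider the map \eqref{theta} on $\fF(\cO_\cC)$, and write
$\nu_{\cC,\beta}=\nu_1(\Theta_\beta)$. Distances and volumes refer to $q$. Let
$\cC_\delta$ be the open $\delta$-neighborhood of $\cC$ and $V_\delta$ its
volume. Let $b$ be the volume of the unit ball in $\mr^{s+1}$. Finally, let $E$
be the projection onto $L^2(\cC)$, and define
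\[
S=2Ee^{-\beta\bh}:\cH\to L^2(\cC).
\]

\begin{thm}\label{main} (Nuclearity)
For all $\beta>0$ and $p>0$ the map $\Theta_\beta$ is $p$-nuclear, and
\begin{equation}\label{det}
\nu_p(\Theta_\beta)^p\le\det(1+|S|^p)\le\exp\tr|S|^p<\infty .
\end{equation}
Moreover, there is a length $\ell>0$, depending only on $q$ and $v$ near
$\overline\cC$, such that for $p=2/n$ with $n=2,3,\dots$ and for
$0<\delta\le\min\{\ell,\beta\}$,
\begin{equation}\label{schatten}
\tr|S|^p\le c_s\,n^{s+1}\,\frac{V_\delta}{\delta^s}\,e^{-p(\beta-\delta)m_0},
\qquad c_s=\frac{8N}{b}.
\end{equation}
\end{thm}

\begin{proof}
{\it Step 1: Reduction to \eqref{schatten}.} This is the commutator argument of
\cite{dh,lech}. For $k\in\cK$ define
\[
\partial_kA=\psi(k)^*A-\gamma(A)\psi(k)^* .
\]
Then $\partial_k(AB)=(\partial_kA)B+\gamma(A)\partial_kB$ and
$\partial_k\psi(k')=(k|k')$. Hence $\partial_k=\partial_{Ek}$ on
$\fF(\cO_\cC)$, and $\partial_k$ maps this algebra into itself with norm at most
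$2\|Ek\|$. For $k\in\cH$, eq.~\eqref{ann} gives
$a(k)A\Omega=(\partial_kA)\Omega$. By iteration,
\begin{equation}\label{iter}
|\langle a(k_1)^*\cdots a(k_j)^*\Omega|A\Omega\rangle|
=|\omega(\partial_{k_j}\cdots\partial_{k_1}A)|
\le\|A\|\prod_{i=1}^j2\|Ek_i\|
\end{equation}
for all $k_i\in\cH$ and $A\in\fF(\cO_\cC)$.

Suppose that \eqref{schatten} holds. Since $n$ is arbitrary, $\tr|S|^p$ is then
finite for all $p>0$. Choose an orthonormal basis $\{e_i\}$ of $\cH$ with
$|S|e_i=t_ie_i$. For finite sets $I=\{i_1<\dots<i_j\}$, the vectors
$\Phi_I=a(e_{i_1})^*\cdots a(e_{i_j})^*\Omega$ form an orthonormal basis of
$\cF$. Thus $\Theta_\beta=\sum_I\varphi_I(\cdot)\Phi_I$, where
$\varphi_I(A)=\langle e^{-\beta H}\Phi_I|A\Omega\rangle$. Applying \eqref{iter}
to the vectors $e^{-\beta\bh}e_i$, $i\in I$, we get
$\|\varphi_I\|\le\prod_{i\in I}t_i$. Therefore
$\sum_I\|\varphi_I\|^p\le\prod_i(1+t_i^p)$, which is \eqref{det}.

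\medskip
{\it Step 2: The mean value inequality.} Give $\mr\times\Sigma$ the Riemannian
metric $d\tau^2+q$, with Laplacian $\Delta$. For $k\in\cH$ and $\tau>0$ put
$u_k(\tau,\cdot)=e^{-\tau\bh}k$. By \eqref{square}, $u_k$ is a weak solution of
the elliptic equation $\partial_\tau^2u=\nabla^*\nabla u+Wu$, so it is smooth.
We claim that for a suitable $\ell$,
\begin{equation}\label{mv}
|u_k(z)|^2\le\frac{2}{b\,r^{s+1}}\int_{B_r(z)}|u_k|^2
\end{equation}
whenever $r\le\ell$ and the ball $B_r(z)$ lies in $(0,\infty)\times\cC_\ell$.

Let $w=|u_k|^2$, and let $\rho$ be the distance from $z$. The equation gives
\[
\Delta w=2|\partial_\tau u_k|^2+2|\nabla u_k|^2+2\langle u_k,Wu_k\rangle ,
\]
and in normal coordinates one has $\Delta(\rho^2/2)=s+1+O(\rho^2)$. By
\eqref{square} and the compactness of $\overline\cC$, there are thus constants
$\kappa,\ell>0$, independent of $k$ and $m$, such that on all the balls in
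question
\[
\Delta w\ge-\kappa w,\qquad \Delta(\rho^2/2)\ge s+1-\kappa\rho^2 .
\]
We take $\ell$ smaller than the injectivity radius at the centers of these
balls, and such that $e^{\kappa\ell^2}\le2$. Let $I(r)=\int_{B_r(z)}w$. Green's
formula for $w$ and $(r^2-\rho^2)/2$ reads
\[
rI'(r)=\int_{B_r(z)}\Big(w\,\Delta\frac{\rho^2}{2}
+\frac{r^2-\rho^2}{2}\,\Delta w\Big)\ \ge\ (s+1-2\kappa r^2)\,I(r).
\]
Hence $e^{\kappa r^2}r^{-s-1}I(r)$ is nondecreasing. Its limit as $r\to0$ is
$b\,w(z)$, and \eqref{mv} follows.

\medskip
{\it Step 3: Restriction in $n$ steps.} Put $r=\delta/n$ and consider the sets
\[
X_0=\{\beta\}\times\cC,\qquad
X_j=(\beta-jr,\beta+jr)\times\cC_{jr}\quad(1\le j\le n).
\]
We give $X_0$ the measure of $\Sigma$. Then $|X_0|\le V_\delta$, and
$|X_j|\le2\delta V_\delta$ for $j\ge1$. Let $\cB_j$ be the closure in
$L^2(X_j)$ of the restrictions of the $u_k$, $k\in\cH$.

For $z\in X_{j-1}$ the ball $B_r(z)$ lies in $X_j$. By \eqref{mv}, each of the
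$N$ components of $u(z)$ is therefore a linear functional of $u\in\cB_j$ with
squared norm at most $2/(br^{s+1})$. For an orthonormal basis $\{u_i\}$ of
$\cB_j$, Bessel's inequality gives $\sum_i|u_i(z)|^2\le2N/(br^{s+1})$.
Integrating over $z$, we find that the restriction map
$R_j:\cB_j\to\cB_{j-1}$ is Hilbert--Schmidt, with
\[
\|R_j\|_2^2\le\frac{2N}{b\,r^{s+1}}\,|X_{j-1}| .
\]
By \eqref{gap}, the map $J:\cH\to\cB_n$, $Jk=u_k|_{X_n}$, satisfies
$\|J\|^2\le2\delta\,e^{-2(\beta-\delta)m_0}$. By construction,
\[
S=2\,R_1R_2\cdots R_nJ .
\]
H\"older's inequality $\|TT'\|_p\le\|T\|_{p'}\|T'\|_{p''}$ holds for all
positive exponents with $1/p=1/p'+1/p''$ \cite{mc}. It yields
\[
\|S\|_{2/n}^2\le4\,\|J\|^2\prod_{j=1}^n\|R_j\|_2^2
\le4\left(\frac{4N\delta V_\delta}{b\,r^{s+1}}\right)^n
e^{-2(\beta-\delta)m_0}.
\]
Taking the $n$-th root and using $4^{1/n}\le2$, we obtain \eqref{schatten}.
\end{proof}

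The case $n=2$ of the theorem gives the estimate of the nuclearity index.

\begin{prop}\label{prop}
Let $\beta_1=8(2c_sV_\ell)^{1/s}$. The bound \eqref{index} holds
\begin{enumerate}
\item[(i)] with $\beta_0=\beta_1$, for all $m\ge0$ and $\beta\le4\ell$;
\item[(ii)] with $\beta_0=\beta_1\max\{1,s/(\ell m_0)\}$, for all $m>0$ and
$\beta>0$.
\end{enumerate}
For the metric $\lambda^2g$ with Killing field $\lambda^{-1}\partial_t$, it
holds with $\lambda\beta_0$ in place of $\beta_0$. In case (i) this is so for
all $\lambda>0$ and $\beta\le4\lambda\ell$, and in case (ii) for all
$\lambda\ge1$ and $\beta>0$.
\end{prop}

\begin{proof}
With $n=2$ and $\delta=\min\{\ell,\beta/4\}$, the theorem gives
\[
\ln\nu_{\cC,\beta}\le\left(\frac{\beta_1}{\beta}\right)^s
\max\Big\{1,\frac{\beta}{4\ell}\Big\}^s\,e^{-3\beta m_0/4}.
\]
This proves (i). It also proves (ii), because
$(\beta/4\ell)\,e^{-\beta m_0/(4s)}\le s/(\ell m_0)$. The one-particle
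Hamiltonian of the rescaled spacetime is unitarily equivalent to
$\lambda^{-1}(D+\lambda mv\gamma^0)$. Its nuclearity index is therefore that of
the original spacetime at inverse temperature $\beta/\lambda$ and mass
$\lambda m$. The last claim follows, since $\beta_0$ is independent of $m$ in
(i) and nonincreasing in $m$ in (ii).
\end{proof}

\paragraph{Remark.} Taking $\delta=\beta/4$ and letting $\beta\to0$, we get
\[
\limsup_{\beta\to0}\ \beta^s\ln\nu_{\cC,\beta}\le
2\cdot8^s\,c_s\,{\rm vol}_q(\overline\cC).
\]
So at high temperature $T$ the modulus of the free energy,
$T\ln\nu_{\cC,1/T}$, is bounded by $T^{s+1}$ times the optical volume of the
box, with a constant that depends only on the dimension.

\section{Local quasiequivalence}\label{lq}

From now on $M$ is an arbitrary globally hyperbolic spacetime. Araki's
criterion \cite{ar} says that the quasifree states with covariances $P_1$ and
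$P_2$ have quasiequivalent GNS-representations if and only if
$P_1^{1/2}-P_2^{1/2}$ is Hilbert--Schmidt. By the inequality
$\|P_1^{1/2}-P_2^{1/2}\|_2^2\le\|P_1-P_2\|_1$ of \cite{ps}, it suffices that
$P_1-P_2$ be of trace class. The first lemma makes the criterion applicable to
subalgebras.

\begin{lem}\label{restr}
Let $\omega$ be quasifree with covariance $P$, and let $F$ be the projection
onto a closed $C$-invariant subspace $L$. The restriction of $\pi_\omega$ to
$\fF(L)$ is quasiequivalent to the GNS-representation of $\omega|_{\fF(L)}$,
which is the quasifree state with covariance $FPF$.
\end{lem}

\begin{proof}
Let $U$ range over the finite products of the self-adjoint unitaries
$\sqrt2\,\psi(k)$, where $k$ is a real unit vector in $L^\perp$. The elements
$AU$ with $A\in\fF(L)$ span a dense subspace of $\fF$. Since $U^*AU$ is $A$ or
$\gamma(A)$, each vector $\pi_\omega(U)\Omega$ induces the state $\omega$ on
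$\fF(L)$. The representation space is thus spanned by subrepresentations of
$\fF(L)$ that are all equivalent to the GNS-representation of
$\omega|_{\fF(L)}$. This implies quasiequivalence.
\end{proof}

The second lemma is the usual time-slice construction.

\begin{lem}\label{slice}
Let $\cC\Subset\cC'$ be open. There are a compact set $K\subset\cO_{\cC'}$ and a
bounded operator $B:L^2(\cC)\to L^2(K)$ that maps each $k\in C_0^\infty(\cC)$ to
a test spinor $f$ with $k_f=k$.
\end{lem}

\begin{proof}
Choose a smooth time function $t$ with spacelike Cauchy level sets and
$\Sigma=\{t=0\}$ \cite{bs}. The compact sets
$K=(J^+(\overline\cC)\cup J^-(\overline\cC))\cap\{|t|\le\epsilon\}$ shrink to
$\overline\cC$ as $\epsilon\to0$, so $K\subset\cO_{\cC'}$ for small $\epsilon$.
Let $\theta(t)$ rise smoothly from $0$ to $1$ in $|t|<\epsilon$, and let $\phi$
be the solution with data $k$. The spinor
$f=(i\gamma^a\nabla_a-m)(\theta\phi)=i\gamma^a(\nabla_a\theta)\phi$ is supported
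in $K$, and the causal propagator maps it to $\pm\phi$, the sign being a matter
of convention. Put $Bk=\pm f$. This is bounded because the $L^2$-norm of $\phi$
is the same on all level sets of $t$.
\end{proof}

\begin{thm} (Local quasiequivalence)
Let $\omega_1,\omega_2$ be quasifree Hadamard states and let $\cO$ be open and
relatively compact. The restrictions of $\pi_{\omega_1}$ and $\pi_{\omega_2}$ to
$\fF(\cO)$ are quasiequivalent.
\end{thm}

\begin{proof}
The causal future and past of $\overline\cO$ meet $\Sigma$ in a compact set, so
we may enlarge $\cO$ to some $\cO_\cC$ with $\cC\Subset\Sigma$. By the
anticommutation relations, $\Lambda=\Lambda_{\omega_1}-\Lambda_{\omega_2}$ is
antisymmetric. Its wave front set is thus an exchange-invariant subset of
$\Gamma$, and hence empty. For $k,k'\in C_0^\infty(\cC)$ we have
\[
(k|(P_1-P_2)k')=\Lambda(CBk,Bk').
\]
Here $\Lambda$ may be cut off to a smooth kernel of compact support, and such a
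kernel defines a trace class operator. So the compression of $P_1-P_2$ to
$L^2(\cC)$ is of trace class. Lem.~\ref{restr} and Araki's criterion finish the
proof.
\end{proof}

\section{The split-property}\label{sp}

\begin{thm} (Split-property)
Let $\omega$ be a quasifree Hadamard state, and let $\cC_1\Subset\cC_2$ be open
subsets of $\Sigma$ with $\overline{\cC_1}\ne\cC_2$. Then there is a type I
factor $\cN$ with
\[
\pi_\omega(\fF(\cO_{\cC_1}))''\subset\cN\subset\pi_\omega(\fF(\cO_{\cC_2}))''.
\]
\end{thm}

\begin{proof}
We use the purification of the covariance $P$ \cite{ps,ar}, namely
\[
Q=\begin{pmatrix}P&\sqrt{P(1-P)}\\ \sqrt{P(1-P)}&1-P\end{pmatrix}.
\]
It is a projection on $\cK\oplus\cK$, and a covariance for the conjugation
$C\oplus(-C)$, which we again call $C$. We identify $\cK$ with the first
summand. We write $Q^\perp=1-Q$, and similarly for other projections, and we
write $\equiv$ for equality modulo Hilbert--Schmidt operators.

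\medskip
{\it Step 1: If $\cC\Subset\cC'$, and $E,E'$ project onto $L^2(\cC),L^2(\cC')$,
then}
\begin{equation}\label{off}
E'^\perp QE=-E'^\perp Q^\perp E\equiv0 .
\end{equation}
We argue as for Hilbert space valued wave front sets \cite{svw}. For a test
spinor $f$ in $\cO_{\cC'}$ we have $E'^\perp k_f=0$. Hence
$Yf:=E'^\perp Qk_f=-E'^\perp Q^\perp k_f$ satisfies
\[
\|Yf\|^2\le\min\{\|Qk_f\|^2,\|Q^\perp k_f\|^2\}
=\min\{\Lambda_\omega(Cf,f),\Lambda_\omega(f,Cf)\}.
\]
Take $f=\chi\sigma e^{i\xi\cdot x}$, where $\sigma$ belongs to a local spinor
frame and $\chi$ is a cutoff function in a coordinate cube around a point
$x_0\in\cO_{\cC'}$. The two terms on the right are then localized Fourier
transforms of $\Lambda_\omega$ at $(-\xi,\xi)$ and $(\xi,-\xi)$. For each
direction, at most one of these lies in $\Gamma$. If the support of $\chi$ is
small enough, finitely many cones therefore cover all $\xi\neq0$, and in each of
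them one of the two terms decreases rapidly. Summing over
$\xi\in\mathbb Z^{s+1}$ and over the frame, we see that $f\mapsto Y(\chi f)$ is
Hilbert--Schmidt. By a partition of unity, $Y$ is Hilbert--Schmidt on $L^2(K)$,
with $K$ as in Lem.~\ref{slice}. Since $E'^\perp QE=YBE$, this proves
\eqref{off}.

\medskip
{\it Step 2: An intermediate projection that almost commutes with $Q$.} Choose
open sets $\cC_1\Subset\cC\Subset\cC'\Subset\cC_2$ with
$\overline{\cC'}\ne\cC_2$. Let $E_1\le E\le E'$ be the projections belonging to
the first three. The operator
\[
G=QEQ+Q^\perp EQ^\perp,\qquad 1-G=QE^\perp Q+Q^\perp E^\perp Q^\perp,
\]
commutes with $Q$ and $C$, and $0\le G\le1$. Step 1, applied to both pairs of
sets, gives $(1-G)E_1\equiv0$ and $GE'^\perp\equiv0$.

Let $\eta$ be the characteristic function of $[\frac12,1]$, and put
$F_0=\eta(G)$. The functions $\eta(x)/x$ and $(1-\eta(x))/(1-x)$ are bounded, so
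$F_0E_1\equiv E_1$ and $F_0E'^\perp\equiv0$. Consequently
\[
F_0\equiv E_1+Z,\qquad Z=(E'-E_1)F_0(E'-E_1).
\]
From $F_0^2=F_0$ we get $Z^2\equiv Z$. As $|x-\eta(x)|\le2x(1-x)$ on $[0,1]$, it
follows that $\eta(Z)\equiv Z$. Thus $F=E_1+\eta(Z)$ is a projection that
commutes with $C$ and satisfies $E_1\le F\le E'$ and
$[F,Q]\equiv[F_0,Q]=0$.

\medskip
{\it Step 3: The factor.} Let $L$ be the range of $F$, and let $T=FPF=FQF$ on
$L$. Then $T-T^2=FQF^\perp QF$ is of trace class. In particular the
$C$-invariant space $\ker(T-\frac12)$ has finite dimension. If this dimension is
odd, we adjoin to $L$ a real unit vector
$e\in L^2(\cC_2\setminus\overline{\cC'})$ and put $Te=\frac12e$. In either case
$L^2(\cC_1)\subset L\subset L^2(\cC_2)$, and $T$ is a covariance that differs
from the compression of $P$ to $L$ by an operator of finite rank.

Let $e_1,\dots,e_{2j}$ be a real orthonormal basis of $\ker(T-\frac12)$. Let
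$P_0$ project onto the span of the vectors $e_{2l-1}+ie_{2l}$ and of the
spectral subspace $T>\frac12$. Then $P_0$ is a covariance on $L$, and $T-P_0$ is
of trace class. By Lem.~\ref{restr} and Araki's criterion, the restriction of
$\pi_\omega$ to $\fF(L)$ is quasiequivalent to the irreducible Fock
representation given by $P_0$. Hence $\cN=\pi_\omega(\fF(L))''$ is a type I
factor.
\end{proof}

\paragraph{Remark.} The result carries over to the algebras of observables,
that is, to the even parts. Let $e'\in L^2(\cC_2)$ be a real unit vector
orthogonal to $L$, and put $U=\sqrt2\,\pi_\omega(\psi(e'))$. Write $A\in\cN$ as
the sum $A_++A_-$ of its even and odd parts. Then $A\mapsto A_++iA_-U$ is a
normal $*$-homomorphism that fixes the even elements. Its image is a type I
factor between the two observable algebras.

\appendix
\renewcommand{\thesection}{\Alph{section}}
\section{Appendix: The restrictions in Prop.~\ref{prop}}

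We show that the restrictions on $\beta$, $m$ and $\lambda$ in Prop.~\ref{prop}
cannot simply be dropped. Let $k\in L^2(\cC)$ be a real unit vector. Then
$A=\sqrt2\,\psi(k)$ has norm one, and $\Theta_\beta(A)=\epsilon\Phi$ with a unit
vector $\Phi\perp\Omega$ and $\epsilon^2=(k|e^{-2\beta|\bh|}k)$. For any
decomposition $\Theta_\beta=\sum_i\varphi_i(\cdot)Y_i$ we have
\[
1+\epsilon^2=\langle\Omega|\Theta_\beta(1)\rangle
+\epsilon\langle\Phi|\Theta_\beta(A)\rangle
\le\sqrt{1+\epsilon^2}\,\sum_i\|\varphi_i\|\,\|Y_i\| .
\]
Hence $\nu_{\cC,\beta}^2\ge1+\epsilon^2$.

Now take the flat space $\Sigma=\mr\times\mathbb T^2$ with the periodic spin
structure, $v=1$, and $\cC=(0,1)\times\mathbb T^2$. Here $\ker\bh=0$ for all
$m\ge0$. Let $k$ be a constant real spinor times a nonnegative test function
$\chi$ on $(0,1)$. As $\widehat\chi(0)\ne0$, there are constants $c,c'>0$ with
\[
\epsilon^2=c\int_\mr|\widehat\chi(\xi)|^2\,
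e^{-2\beta\sqrt{\xi^2+m^2}}\,d\xi\ \ge\ \frac{c'}{\beta}
\qquad\text{for }\beta\ge1,\ 0\le m\le1/\beta .
\]
On the other hand, \eqref{index} with a fixed $\beta_0$ would give
$\nu_{\cC,\beta}^2\le1+O(\beta^{-3})$ as $\beta\to\infty$. So for $m=0$ no
$\beta_0$ works at all temperatures, and for $m>0$ no $\beta_0$ works at all
temperatures uniformly in $m$. Taking $m=\lambda$ and $\beta=1/\lambda$ shows
that the scaling law in case (ii) fails as $\lambda\to0$.

\end{document}
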